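# A short proof of the stability of vacuum rarefaction waves for the 1D Navier–Stokes equations with density-dependent viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiu, Wang and Xin constructed global weak solutions around a rarefaction wave connected to vacuum. They proved that the density converges uniformly to the wave and that the velocity is regular away from vacuum. We give a short proof of all three results. It uses no artificial viscosity, no positive lower cut-off of the wave, no higher velocity moment and no De Giorgi iteration. The proof also covers all $\gamma>1$ and $\frac12<\alpha\le\frac{\gamma+1}2$, and removes one hypothesis on the data.

## 1. The theorem

Consider, for $t>0$ and $x\in\mathbb R$,
$$
\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+\rho^\gamma)_x=(\rho^\alpha u_x)_x. \tag{1}
$$
Put $\theta=\frac{\gamma-1}2$, $\beta=\alpha-\frac12$ and $b=\frac{\alpha+\gamma-1}2$.

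**The wave.** Fix $\rho_+>0$ and $u_+\in\mathbb R$, and set $u_-=u_+-\sqrt\gamma\rho_+^\theta/\theta$ and $w_+=u_++\sqrt\gamma\rho_+^\theta$. The 2-rarefaction curve from vacuum to $(\rho_+,u_+)$ is parametrized by the characteristic speed $w\in[u_-,w_+]$:
$$
\bar u=u_-+\frac{w-u_-}{1+\theta},\qquad \sqrt\gamma\,\bar\rho^{\,\theta}=\theta(\bar u-u_-). \tag{2}
$$
The density $\rho^r(x/t)$ of the rarefaction wave corresponds to $w^r(x/t)$, where $w^r(\xi)$ is the point of $[u_-,w_+]$ nearest to $\xi$. As in [1, 3], the smooth wave $(\bar\rho,\bar u)$ corresponds to the solution of $w_t+ww_x=0$ given by
$$
w\big(t,\,y+(1+t)w_0(y)\big)=w_0(y),\qquad w_0(y)=u_-+c_0\int_{-\infty}^y(1+\eta^2\xi^2)^{-q}\,d\xi. \tag{3}
$$
Here $q\ge2$ and $\eta>0$ are arbitrary, and $c_0$ is fixed by $w_0(+\infty)=w_+$.

**Weak solutions.** Write $U=u-\bar u$ and
$$
H=H(\rho|\bar\rho)=\frac{\rho^\gamma-\bar\rho^\gamma-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)}{\gamma-1},\qquad
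\mathcal E(t)=\int\big[\rho U^2+|(\rho^\beta)_x|^2+H\big]dx.
$$
In [1], $H$ is denoted by $\rho\Psi(\rho,\bar\rho)$. In the presence of vacuum, $\rho^\alpha f_x$ means the distribution
$$
S[f]=\big(\rho^\beta\sqrt\rho f\big)_x-\tfrac\alpha\beta(\rho^\beta)_x\sqrt\rho f.
$$
Following [1, Definition 2.1], $(\rho,u)$ is a *weak solution* if:

- $\rho\ge0$ is continuous on $[0,\infty)\times\mathbb R$, and $\rho$ and $\mathcal E$ are bounded on bounded time intervals;
- $\int\rho\zeta\,dx\big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\int(\rho\zeta_t+\rho u\zeta_x)\,dx\,dt$ for $0\le t_1\le t_2$ and $\zeta\in C_c^1([t_1,t_2]\times\mathbb R)$;
- $(\rho u)_t+(\rho u^2+\rho^\gamma)_x=S[u]_x$ in distributions.

**Theorem.** *Let $\gamma>1$ and $\frac12<\alpha\le\frac{\gamma+1}2$.*

**(a)** *Let $\rho_0\ge0$ and $m_0=\rho_0u_0$ satisfy $\mathcal E(0)<\infty$. There are a global weak solution with initial density $\rho_0$ and momentum $m_0$, and a function $\Lambda$ with $\rho^{\alpha/2}\Lambda=S[U]$, such that*
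$$
\sup_{t,x}\rho+\sup_{t\ge0}\mathcal E(t)+\int_0^\infty\!\!\int\Big[|(\rho^b-\bar\rho^b)_x|^2+\bar u_x(H+\rho U^2)+\Lambda^2\Big]dx\,dt<\infty. \tag{4}
$$

**(b)** *Every weak solution satisfying (4) obeys*
$$
\sup_x|\rho-\bar\rho|\to0\quad\text{and}\quad\sup_x|\rho(t,x)-\rho^r(x/t)|\to0\qquad(t\to\infty).
$$

**(c)** *For every such solution, locally in the open set $\{t>0,\ \rho>0\}$,*
$$
u\in L^\infty_tH^1_x\cap L^2_tH^2_x,\qquad u_t\in L^2_{t,x},\qquad u\in C^{1/2,\,1/4}_{x,t}.
$$
*If $\lambda_\sigma$ is the speed $w$ in (2) at which $\bar\rho=\sigma\in(0,\rho_+]$, then $\rho\ge\sigma/2$ on $\{t>T_\sigma,\ x>\lambda_\sigma t\}$ for some $T_\sigma$.*

### Previous results

Jiu, Wang and Xin [1, Theorems 2.1–2.3] proved this for $1<\gamma\le2$ and $1\le\alpha\le\frac{\gamma+1}2$. They assume in addition that $\rho_0|u_0-\bar u(0)|^3\in L^1$, take $\eta$ small, and obtain an unspecified Hölder exponent. I know of no other proof of their theorem.

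The same authors had treated waves without vacuum for $\frac12<\alpha\le\frac{\gamma+1}2$ in [2]. For constant viscosity and no vacuum, stability under large perturbations goes back to Matsumura and Nishihara [3].

### What is new

The theorem above contains that of [1], but the main contribution is the simpler proof.

1. **Approximation.** In [1] a viscosity $\varepsilon\rho^{1/2}$ is added and the wave is cut off at density $\nu$. The resulting errors contain negative powers of $\nu$, and are controlled by taking $\nu=\varepsilon^{2/3}$ and $\varepsilon\ln(1+T)\le1$. We solve the unmodified system on a long circle and compare with an exact Euler wave that returns slowly to vacuum. These errors never arise.
2. **The uniform estimate.** In [1] six error integrals are split into as many as four regions each, and some are absorbed by taking $\eta$ small. We use one pointwise inequality, (10), and Gronwall's lemma.
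3. **Compactness.** The cubic moment estimate, for which [1] refers to [2], is replaced by the one-line computation in Lemma 4.
4. **Convergence.** It follows from uniform continuity and one interpolation inequality. No functional of the weak solution is differentiated in time.
5. **Regularity.** Two linear energy estimates replace De Giorgi–Moser iteration and parabolic Hölder theory.

Several ideas are borrowed, and are proved here in the form needed. The effective velocity is due to Kanel [4] and Bresch–Desjardins [5]. The combination of energy and entropy in (9) is that of [1, 2]. The positivity argument in Lemma 5 is that of Burtea and Haspot [7]. Lemma 4 is a variant of the Mellet–Vasseur estimate [8]; velocity truncations are used for a similar purpose in [9].

Apart from textbook tools, we quote only local existence and continuation for smooth periodic solutions with positive density, stated before Lemma 5. That result involves no vacuum, no wave and no uniform bound.

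## 2. Preliminaries

We use the functions
$$
p=\rho^\gamma,\qquad \mu=\rho^\alpha,\qquad h=\tfrac\gamma{\gamma-1}\rho^{\gamma-1},\qquad z=\tfrac{\sqrt{\alpha\gamma}}b\rho^b,
$$
so that $p_x=\rho h_x$ and $\mu_xh_x=z_x^2$. A bar denotes evaluation at $\bar\rho$. Norms and unlabelled integrals are taken in $x$.

In Sections 2–4 we assume $u_-=0$, by the Galilean change $x\mapsto x-(1+t)u_-$, $u\mapsto u-u_-$. Then $\bar u,\bar h,\bar z$ are constant multiples of $w,w^2,w^{b/\theta}$, with $b/\theta>1$. Since $\bar h=\theta\bar u^2/2$, Burgers' equation for $w$ gives the Euler equations
$$
\bar u_t+\bar u\bar u_x+\bar h_x=0,\qquad \bar h_t+\bar u\bar h_x+(\gamma-1)\bar h\bar u_x=0. \tag{5}
$$
Set $g=|\bar u_{xx}|+|\bar h_{xx}|+|\bar z_{xx}|$.

**Lemma 1.** *For the wave (3) we have $w_x>0$ and, for some $\delta>0$,*
$$
g\le Cw_x^{1+\delta}\le C(1+t)^{-1-\delta},\qquad \|g\|_1\le C(1+t)^{-1}.
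$$

*Proof.* The formula for $w_0$ gives $|w_0''|\le C(w_0')^{1+1/(2q)}\le Cw_0'$. Integrating from $-\infty$ gives $w_0'\le Cw_0$. With $J=1+(1+t)w_0'$ we have $w_x=w_0'/J$ and $w_{xx}=w_0''/J^3$. Hence
$$
0<w_x\le\min\{(1+t)^{-1},Cw\},\qquad |w_{xx}|\le Cw_x^{1+1/(2q)}.
$$
Also $\|w_{xx}\|_1=2\|w_x\|_\infty$, because $w_{xx}$ changes sign once. For $r>1$,
$$
|(w^r)_{xx}|\le C|w_{xx}|+Cw^{r-2}w_x^2.
$$
The last term is at most $Cw_x^{\min(r,2)}$, and its integral is at most $C\|w_x\|_\infty\int(w^{r-1})_x\le C(1+t)^{-1}$. ∎

Taylor's formula with integral remainder gives $H\ge c(\rho-\bar\rho)^2(\rho+\bar\rho)^{\gamma-2}$. In particular $|\rho-\bar\rho|^{2\gamma}\le CH$ on bounded sets. Since $\alpha,b>\frac14$, the functions $\mu$ and $z$ are $\frac14$-Hölder in $\rho$ on bounded sets. Thus, with $s=1/(8\gamma)$ and $0\le\bar\rho\le\rho_+$,
$$
\rho^\gamma\le CH\quad\text{if }\rho\ge2\rho_+,\qquad\quad
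|\mu-\bar\mu|+|z-\bar z|\le C_RH^s\quad\text{if }\rho\le R. \tag{6}
$$

**Lemma 2.** *Let $\rho\ge0$ be a continuous solution of the mass equation, on $\mathbb R$ or on $\mathbb T_n=\mathbb R/2n\mathbb Z$ with $n\ge1$. Suppose $\mathcal E\le K$ on a time interval, relative to any $(\bar\rho,\bar u)$ with values on the curve (2). Then $\rho$ has an upper bound and a modulus of continuity in $(t,x)$ that depend on $K$, but not on $n$ or on the time interval.*

*Proof.* We have $|\rho^\beta(t,x)-\rho^\beta(t,x')|\le(K|x-x'|)^{1/2}$. Every unit interval contains a point where $H\le K$, and there $\rho\le C$ by (6). This gives the upper bound and a modulus of continuity $\omega$ in $x$.

It follows that $\rho u=\rho\bar u+\sqrt\rho\,\sqrt\rho U$ is bounded in $L^1$ on unit intervals. Testing the mass equation with a spatial mollifier of radius $\ell<1$ centred at $x$ gives
$$
|\rho(t,x)-\rho(t',x)|\le2\omega(\ell)+C\ell^{-2}|t-t'|.
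$$
Take $\ell=|t-t'|^{1/3}$. ∎

## 3. Smooth periodic solutions

In this section $(\rho,u)$ solves (1) on $\mathbb T_n$, with $\rho>0$ and $(\rho,u)\in C_tH^4_x$. This regularity justifies all the computations below.

Put $D=\partial_t+u\partial_x$ and $v=u+\mu_x/(\alpha\rho)$. Differentiating $D\mu=-\alpha\mu u_x$ in $x$ gives $\rho D(\mu_x/\rho)=-\alpha(\mu u_x)_x$. Therefore
$$
Du=-h_x+\rho^{-1}(\mu u_x)_x,\qquad Dv=-h_x. \tag{7}
$$

A *periodic wave* is a pair $(\bar\rho,\bar u)$ obtained through (2) from a solution $w$ of Burgers' equation on $\mathbb T_n$, such that $0\le w\le w_+$ and all positive powers of $w$ are smooth. It satisfies (5). It may vanish, even identically.

Given a periodic wave, put $V=v-\bar u$ and
$$
\begin{aligned}
e&=\tfrac12\rho U^2+\tfrac\alpha2\rho V^2+(1+\alpha)H,\qquad E=\int e,\\
\mathcal D&=\int\Big[\mu U_x^2+|(z-\bar z)_x|^2+(1+\alpha)|\bar u_x|\big(\rho U^2+(\gamma-1)H\big)\Big],\\
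G&=\|g\|_\infty+\|g\|_\infty^s\|g\|_1^{1-s}+\|\min(\bar u_x,0)\|_\infty.
\end{aligned}
$$
Since $\sqrt\rho(V-U)=(\rho^\beta)_x/\beta$, the quantities $E$ and $\mathcal E$ are comparable.

**Lemma 3 (main estimate).** *With $C$ depending only on $\alpha,\gamma,\rho_+$,*
$$
E(t)+\int_0^t\mathcal D\,dt'\le(1+E(0))\exp\Big(C\int_0^tG\,dt'\Big).
$$

*Proof.* From $H=\frac p{\gamma-1}-\bar h\rho+\bar p$ we obtain
$$
dH=(h-\bar h)\,d\rho-(\rho-\bar\rho)\,d\bar h,\qquad
\gamma H=\rho(h-\bar h)-(\gamma-1)\bar h(\rho-\bar\rho).
$$
The mass equation and (5) then give $H_t+\bar uH_x=-(h-\bar h)(\rho U)_x-\gamma\bar u_xH$. Hence
$$
\frac d{dt}\int H=\int\rho U(h-\bar h)_x-(\gamma-1)\int\bar u_xH. \tag{8}
$$
By (5) and (7),
$$
DV=-(h-\bar h)_x-U\bar u_x,\qquad DU=DV+\rho^{-1}(\mu u_x)_x.
$$
Multiply these by $\alpha\rho V$ and $\rho U$ respectively, integrate, and add $1+\alpha$ times (8). Since $\rho U+\alpha\rho V=(1+\alpha)\rho U+\mu_x$, the result is
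$$
E'+\int\Big[\mu U_x^2+\mu_x(h-\bar h)_x+(1+\alpha)\bar u_x\big(\rho U^2+(\gamma-1)H\big)\Big]=-\int\bar u_x(\mu U)_x. \tag{9}
$$
Because $\mu_xh_x=z_x^2$ and $\bar\mu_x\bar h_x=\bar z_x^2$,
$$
\mu_x(h-\bar h)_x=|(z-\bar z)_x|^2+2\bar z_x(z-\bar z)_x-\bar h_x(\mu-\bar\mu)_x.
$$
Integrate by parts in the last two terms and in the right side of (9). This gives
$$
E'+\mathcal D\le2\int g\,\big(\mu|U|+|z-\bar z|+|\mu-\bar\mu|\big)+C\|\min(\bar u_x,0)\|_\infty E.
$$
We claim that
$$
\mu|U|+|z-\bar z|+|\mu-\bar\mu|\le C(e+e^s). \tag{10}
$$
If $\rho\le2\rho_+$, this follows from (6) and $\mu|U|\le C\sqrt\rho|U|\le Ce^{1/2}$. If $\rho\ge2\rho_+$, the left side is at most $\rho U^2+C(\rho^{2\alpha-1}+\rho^b+\rho^\alpha)$. All three exponents are at most $\gamma$, so (6) bounds this by $Ce$. This proves (10).

Hölder's inequality gives $\int ge^s\le\|g\|_\infty^s\|g\|_1^{1-s}E^s$. Thus $E'+\mathcal D\le CG(1+E)$, and Gronwall's lemma finishes the proof. ∎

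**Lemma 4 (large velocities).** *If $\rho\le R$ and $\int\rho U^2\le K$, then for $k>u_+$,*
$$
\frac d{dt}\int\rho\,(|u|-k)_+^2\le\frac{R^{2\gamma-\alpha-1}K}{2(k-u_+)^2}.
$$

*Proof.* Multiply $\rho Du=(\mu u_x-p)_x$ by $2\operatorname{sgn}(u)(|u|-k)_+$ and integrate:
$$
\frac d{dt}\int\rho\,(|u|-k)_+^2=2\int_{|u|>k}(pu_x-\mu u_x^2)\le\frac12\int_{|u|>k}\rho^{2\gamma-\alpha}.
$$
Now $2\gamma-\alpha\ge1$, and $|U|\ge k-u_+$ on $\{|u|>k\}$. ∎

We use the following local theory, from [6, Theorem 1.1 and the local existence proposition in the appendix].

> For $\gamma>1$ and $\frac12<\alpha\le\gamma$, smooth periodic data with positive density give a solution $(\rho,u)\in C([0,T^*);H^4)$ of (1) with $\rho>0$. If the maximal time $T^*$ is finite, then $\inf_{t<T^*}\min_x\rho=0$.

In [6] the period is $1$ and the viscosity constant is arbitrary, so rescaling $(t,x)$ gives any period.

**Lemma 5.** *These solutions are global.*

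*Proof.* Constants in this proof may depend on the smooth data. Lemma 3 with $w\equiv0$, followed by Lemma 2, gives $\rho\le R$ on $[0,T^*)$.

Put $\tau=1/\rho$ and $\partial=\rho^{-1}\partial_x$. By the mass equation, $\partial$ commutes with $D$. We have
$$
D\tau=\partial u=\partial v-\tfrac1\alpha\partial^2\mu,\qquad Dv=-\partial p.
$$
Since $p=\mu^{\gamma/\alpha}$ is convex in $\mu$, with $A=\gamma\rho^{\gamma-\alpha}$ we get
$$
D\partial v=-\partial^2p\le-\tfrac A\alpha\partial^2\mu=-A(\partial v-D\tau).
$$
Let $F=\gamma\int_{1/R}^\tau\xi^{\alpha-\gamma}d\xi$, so that $0\le F\le C\tau$ and $DF=A\,D\tau$. Then $Y=\partial v-F$ satisfies $DY\le-A\,\partial v\le-AY$. Integrating along particle paths gives $Y\le C$.

At a spatial maximum of $\tau$ we have $\partial^2\mu\ge0$, and hence $\tau_t\le\partial v=Y+F\le C(1+\tau)$. So $\max_x\tau$ grows at most exponentially, and $T^*=\infty$. ∎

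## 4. Proof of (a)

**Step 1: periodic waves.** Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, all of whose positive powers are smooth. The usual cut-off built from $e^{-1/x}$ has this property. With $w$ as in (3), put
$$
\chi_n(x)=\chi(x/n),\qquad W=w(0,\cdot),\qquad W_n=\chi_nW.
$$
Since $W_n'\ge-C/n$, we have $J_n:=1+tW_n'\ge\frac12$ for $0\le t\le n/(2C)$. For these times,
$$
w_n(t,\,y+tW_n(y))=W_n(y)
$$
defines a solution of Burgers' equation supported in $(-n,n)$. It therefore defines a periodic wave $(\bar\rho_n,\bar u_n)$ on $\mathbb T_n$. On any compact subset of $[0,\infty)\times\mathbb R$, this wave equals $(\bar\rho,\bar u)$ for large $n$.

Along characteristics, $dx=J_n\,dy$ and
$$
(w_n)_x=\frac{W_n'}{J_n}\ge-\frac{2C}n,\qquad
(w_n^r)_{xx}=\frac{(W_n^r)''}{J_n^2}-\frac{t\,(W_n^r)'\,W_n''}{J_n^3}.
$$
The same formulas hold for $w$ and $W$. Let $r\in\{1,2,b/\theta\}$. The function $W^r$ is bounded, and by (3) and Lemma 1 its first two derivatives are integrable and vanish at infinity. Leibniz' rule then shows that $(W_n^r)'\to(W^r)'$ uniformly and $(W_n^r)''\to(W^r)''$ in $L^1\cap L^\infty$.

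Let $G_n$ and $G$ be the quantity of Section 3 for $w_n$ and for $w$. The formulas above and Lemma 1 give
$$
G_n\to G\ \text{ locally uniformly in }t,\qquad G(t)\le C(1+t)^{-1-s\delta}. \tag{11}
$$

**Step 2: data.** As in Lemma 2, $\rho_0$ is bounded and continuous. Put $\tilde\rho_n=\chi_n^{1/\theta}\rho_0$, so that $\|(\tilde\rho_n^\beta)_x\|_2\le C$. Since $\bar\rho_n(0)=\chi_n^{1/\theta}\bar\rho(0)$ and $H$ is homogeneous,
$$
H(\tilde\rho_n|\bar\rho_n(0))\le H(\rho_0|\bar\rho(0)).
$$
Define $\rho_{0n}^\beta$ by mollifying $\tilde\rho_n^\beta$ on $\mathbb T_n$ and adding a positive constant. This does not increase the $L^2$ norm of the derivative. Take the mollification radius and the constant so small that $\|\rho_{0n}-\tilde\rho_n\|_\infty\le1/n$ and $\int_{\mathbb T_n}H$ increases by at most $1$.

Let $f=\sqrt{\rho_0}\,(u_0-\bar u(0))$. Choose $f_n\in C_c^\infty(-n,n)$ with $f_n\to f$ in $L^2(\mathbb R)$, and set
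$$
u_{0n}=\bar u_n(0)+f_n/\sqrt{\rho_{0n}}.
$$
Then $E_n(0)\le C$, $\rho_{0n}\to\rho_0$ locally uniformly, and $\rho_{0n}u_{0n}\to m_0$ in $L^2_{\rm loc}$.

Let $(\rho_n,u_n)$ be the global solution given by Lemma 5. By Lemma 3 and (11), there is a constant $K$, *independent of $T$*, such that
$$
\sup_{[0,T]}E_n+\int_0^T\mathcal D_n\,dt\le K\qquad\text{for every }T\text{ and all }n\ge n(T). \tag{12}
$$

**Step 3: compactness.** We pass to subsequences without relabelling. By Lemma 2 and the Arzelà–Ascoli theorem, $\rho_n\to\rho$ locally uniformly on $[0,\infty)\times\mathbb R$, and $\rho$ is bounded.

Consider a compact rectangle in $\{t>0,\ \rho>0\}$. There, by (12), $\rho_n$ is bounded in $L^\infty_tH^1_x$ and $u_n$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$. So $\rho_nu_n$ is bounded in $L^2_tH^1_x$. The flux $\rho_nu_n^2+p_n-\mu_n(u_n)_x$ is bounded in $L^2_{t,x}$, so $(\rho_nu_n)_t$ is bounded in $L^2_tH^{-1}_x$. The Aubin–Lions lemma makes $\rho_nu_n$ precompact in $L^2_{t,x}$. By a diagonal argument, $u_n\to u$ a.e. on $\{\rho>0\}$. Set $u=0$ elsewhere.

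On $(-n,n)$, for $k>u_+$,
$$
\sqrt{\rho_{0n}}\,(|u_{0n}|-k)_+\le|f_n-f|+\big(|f|-(k-u_+)\sqrt{\rho_{0n}}\big)_+.
$$
Let $n\to\infty$ and then $k\to\infty$. The right side tends to zero in $L^2$ by dominated convergence, because $f=0$ where $\rho_0=0$. Lemma 4 therefore gives, for each $T$,
$$
\lim_{k\to\infty}\limsup_{n\to\infty}\ \sup_{[0,T]}\int_{\mathbb T_n}\rho_n(|u_n|-k)_+^2=0. \tag{13}
$$
Write $u^{(k)}=\max(-k,\min(u,k))$. For fixed $k$, we have $\sqrt{\rho_n}\,u_n^{(k)}\to\sqrt\rho\,u^{(k)}$ boundedly and a.e., including on $\{\rho=0\}$. By (13), $\sqrt{\rho_n}u_n$ is then Cauchy in $L^2_{\rm loc}$, with limit $\lim_k\sqrt\rho\,u^{(k)}$. That is,
$$
\sqrt{\rho_n}\,u_n\to\sqrt\rho\,u\quad\text{in }L^2_{\rm loc}([0,\infty)\times\mathbb R). \tag{14}
$$

**Step 4: the limit.** By (12), weakly in $L^2_{\rm loc}([0,\infty)\times\mathbb R)$,
$$
(\rho_n^\beta)_x\rightharpoonup(\rho^\beta)_x,\qquad
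(z_n-\bar z_n)_x\rightharpoonup(z-\bar z)_x,\qquad
\rho_n^{\alpha/2}(U_n)_x\rightharpoonup\Lambda,
$$
where the last limit defines $\Lambda$.

The uniform convergence of $\rho_n$ and (14) handle every term of the weak equations except $(\rho_n^\beta)_x\sqrt{\rho_n}u_n$. That term is the product of a weakly and a strongly convergent sequence in $L^2_{\rm loc}$. So both equations pass to the limit. This includes test functions that do not vanish at $t=0$, with initial terms $\rho_0$ and $m_0$. In the same way, $\mu_n(U_n)_x=S[U_n]$ gives $\rho^{\alpha/2}\Lambda=S[U]$.

Finally, apply lower semicontinuity to (12) on $[0,T]\times[-L,L]$, and let $L,T\to\infty$. This gives (4), after redefining $u$ on a null set of times if necessary. ∎

## 5. Proof of (b)

We return to the original frame. By Lemma 2, $\rho$ is uniformly continuous on $[0,\infty)\times\mathbb R$. So is $\bar\rho$, because $w$ is bounded and Lipschitz. Hence $N(t)=\|(z-\bar z)(t)\|_\infty$ is uniformly continuous.

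By (6), $|z-\bar z|^{8\gamma}\le CH$. Thus for a.e. $t$,
$$
N^{4\gamma+1}\le C\int|z-\bar z|^{4\gamma}|(z-\bar z)_x|\le C\,\mathcal E^{1/2}\,\|(z-\bar z)_x\|_2.
$$
By (4), $N^{8\gamma+2}$ is integrable on $(0,\infty)$. A uniformly continuous function with an integrable power tends to zero (Barbalat's lemma). So $N\to0$, and therefore $\|\rho-\bar\rho\|_\infty\to0$.

It remains to check that $w(t,x)-w^r(x/t)\to0$ uniformly in $x$. By (3),
$$
w(t,x)=w_0(y),\qquad \frac xt=w_0(y)+\frac{y+w_0(y)}t.
$$
Fix $L>\|w_0\|_\infty$. If $|y|\le L$, then $|w-w^r|\le2L/t$. If $y>L$, both values lie in $[w_0(L),w_+]$. If $y<-L$, both lie in $[u_-,w_0(-L)]$. Let $t\to\infty$ and then $L\to\infty$. ∎

## 6. Proof of (c)

The lower bound follows from (b), since $\rho^r(\xi)\ge\sigma$ for $\xi\ge\lambda_\sigma$.

Let $Q=[t_1,t_2]\times I$ be a compact rectangle in $\{t>0,\ \rho>0\}$. On $Q$, all real powers of $\rho$ belong to $L^\infty_tH^1_x$. The identity $\rho^{\alpha/2}\Lambda=(\mu U)_x-\mu_xU$ shows that $\mu U\in W^{1,1}(I)$ for a.e. $t$, and then that $U_x=\rho^{-\alpha/2}\Lambda$. Hence
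$$
u\in L^\infty_tL^2_x\cap L^2_tH^1_x,\qquad \rho_t=-(\rho u)_x\in L^2(Q).
$$
The momentum and its flux lie in $L^2(Q)$. We may therefore test the momentum equation with $\psi/\rho\in H^1_0(Q)$, for $\psi\in C_c^\infty(\operatorname{int}Q)$. This gives
$$
u_t=(au_x)_x+Bu_x-h_x,\qquad a=\rho^{\alpha-1},\quad B=\rho^{\alpha-2}\rho_x-u.
$$
Here $0<c\le a\le C$ and $a_x,B\in L^\infty_tL^2_x$.

For $\zeta\in C_c^\infty(\operatorname{int}Q)$, the function $\phi=\zeta u\in L^2_tH^1_0(I)$ solves the linear problem
$$
\phi_t=(a\phi_x)_x+B\phi_x+P,\qquad\phi(t_1)=0, \tag{15}
$$
where
$$
P=\big(\zeta_t-(a\zeta_x)_x-B\zeta_x\big)u-2a\zeta_xu_x-\zeta h_x.
$$
Since $u\in L^2_tL^\infty_x$, we have $P\in L^2(Q)$. Below we use $\|\varphi\|_\infty^2\le2\|\varphi\|_2\|\varphi_x\|_2$, valid whenever $\varphi\in H^1(I)$ vanishes somewhere.

*Problem (15) has at most one solution in $L^2_tH^1_0$.* The difference $d$ of two solutions has $d_t\in L^2_tH^{-1}_x$, since $L^1(I)\subset H^{-1}(I)$. Testing with $d$ gives
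$$
\tfrac12\tfrac d{dt}\|d\|_2^2+c\|d_x\|_2^2\le\|B\|_2\|d_x\|_2\|d\|_\infty\le\tfrac c2\|d_x\|_2^2+C\|d\|_2^2.
$$
So $d=0$.

*Problem (15) has a regular solution.* Take Galerkin approximations $\varphi$ in the Dirichlet sine basis of $I$, and test with $-\varphi_{xx}$. Since $\varphi_x$ has mean zero,
$$
\begin{aligned}
\tfrac12\tfrac d{dt}\|\varphi_x\|_2^2+c\|\varphi_{xx}\|_2^2
&\le\big(\|a_x+B\|_2\|\varphi_x\|_\infty+\|P\|_2\big)\|\varphi_{xx}\|_2\\
&\le\tfrac c2\|\varphi_{xx}\|_2^2+C\|\varphi_x\|_2^2+C\|P\|_2^2.
\end{aligned}
$$
The approximations are thus bounded in $L^\infty_tH^1_0\cap L^2_tH^2_x$. By the equation, their time derivatives are bounded in $L^2(Q)$. A weak limit solves (15).

By uniqueness, $\phi=\zeta u$ has this regularity. The $H^1$ bound makes $\phi$ uniformly $\frac12$-Hölder in $x$. Moreover,
$$
\|\phi(t)-\phi(t')\|_\infty^2\le C\|\phi(t)-\phi(t')\|_2\le C|t-t'|^{1/2},
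$$
so $\phi$ is $\frac14$-Hölder in $t$. Since $Q$ and $\zeta$ were arbitrary, (c) follows. ∎
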